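\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\smin}{s_{\min}}

\begin{document}

\title[A short proof of no-gaps delocalization]{A short proof of no-gaps delocalization for non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Luh and O'Rourke that every set of coordinates of every eigenvector of a genuinely complex random matrix carries a definite share of the mass. One argument covers large and small sets, real and complex entries, and normal vectors to random hyperplanes, and it removes some logarithmic losses. No Littlewood--Offord theorem is needed. In its place we use an elementary fact: two points of a small cube at which a characteristic function is large must be close together.
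\end{abstract}

\maketitle

\section{Introduction}

If the entries of an $n\times n$ matrix are independent standard complex Gaussians, its law is unchanged by unitary conjugation, so its eigenvectors point in uniformly random directions. Other entry distributions lack this symmetry, but their eigenvectors are expected to spread their mass in much the same way. Rudelson and Vershynin \cite{RVsup} confirmed this for the largest coordinates. This note is about the smallest ones.

For a vector $v$ and a set $I$ of indices, write $v_I=(v_i)_{i\in I}$. When $v$ is uniform on the unit sphere of $\C^n$, the minimum of $\|v_I\|$ over $|I|=m$ is typically of order $m/n$. In $\R^n$ the order is $(m/n)^{3/2}$. Lower bounds on this minimum for eigenvectors are known as \emph{no-gaps delocalization}, after Rudelson and Vershynin \cite{RVgaps}. Luh and O'Rourke \cite{LO} sharpened the bounds of \cite{RVgaps} for the following model, which comes from \cite{Luh}.

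\begin{definition}
Fix $B>0$. Call a real random variable $\xi$ \emph{admissible} if $\E\xi=0$, $\E\xi^2=1$, and $\P(|\xi|>s)\le 2e^{-s^2/B^2}$ for all $s>0$. A random matrix is \emph{genuinely complex} if the real and imaginary parts of all its entries are jointly independent and admissible. They need not be identically distributed.
\end{definition}

\begin{theorem}[Theorem 2.1, \cite{LO}]\label{thm:LO}
There are $C,c,c'>0$, depending only on $B$, with the following property. If $A$ is an $n\times n$ genuinely complex matrix, $\log^2n\le m\le c'n$ and $t\ge e^{-\log^2n}$, then outside an event of probability $(Ct)^m+Ce^{-c'n}$, all eigenvectors $v$ of $A$ and all sets $I$ with $|I|\ge m$ obey
\[
\|v_I\|\ge c\sqrt t\,(m/n)^{3/2}\|v\|.
\]
\end{theorem}

The proof in \cite{LO} reduces the problem to the least singular value of a rectangular matrix, and then carries the theory of \cite{RVsquare,RVrect} over to $\C$. It needs least common denominators (LCDs) of vectors and subspaces, a multidimensional Littlewood--Offord theorem, tensorization, nets for level sets of the LCD, totally spread vectors, and a decoupling inequality applied on dyadic scales.

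Other work in this direction uses at least as much. For identically distributed entries, Lytova and Tikhomirov \cite{LT} reached the order $m/n$ up to logarithms, with a weaker probability bound. They add a geometric argument to the LCD theory. For entries with different laws the classical LCD is not suitable, as Livshyts, Tikhomirov and Vershynin \cite{LTV} point out, and they introduced a randomized LCD together with nets built by random rounding. Fernandez \cite{F} and Dabagia and Fernandez \cite{DF} developed that method for real rectangular matrices under weak moment assumptions.

Our aim is to prove Theorem \ref{thm:LO} from scratch, using only the volume bound for nets and the subgaussian bound for sums of independent variables. We keep the reduction of \cite{RVgaps,LO} and the overall plan of \cite{RVrect}, and we replace the two hard steps of that plan.

\begin{itemize}
\item \emph{Arithmetic structure.} We look at the shortest vector in a kernel at which the characteristic function of some column is large. Such vectors cluster inside each cube of a fixed grid, so one point per cube is already an efficient net. This takes the place of the LCD theory, and it is indifferent to whether the entries have the same law.
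\item \emph{Uniform distance bound.} We cut the columns into fixed blocks, work with two blocks at a time, and condition on the one with the larger projected norm. This takes the place of spread vectors, random subsets and the dyadic decoupling.
\end{itemize}

Several of the ideas have antecedents. The function $\psi_j$ below is a close relative of the $\xi$-norm of Tao and Vu \cite{TV} and of the quantity that defines the randomized LCD, and letting all columns enter one definition follows \cite{LTV}. Gaps in the level sets of a characteristic function are exploited in \cite[Section 3]{RVrect}, following Hal\'asz \cite{Hal} and Friedland and Sodin. There they give a small ball estimate, whereas here they give the net. Splitting columns into two groups is also the idea behind \cite[Proposition 7.5]{RVrect}. Lemma \ref{lem:sparse} is the standard estimate for compressible vectors \cite{LPRT,RVsquare}, proved here for completeness.

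\section{Main results}

In this section $C,c>0$ depend only on $B$, and $m$ is an integer.

\subsection{Results for eigenvectors of genuinely complex matrices}

\begin{theorem}\label{thm:complex}
Let $A$ be an $n\times n$ genuinely complex matrix, $1\le m\le cn$, and $t>0$. With probability at least $1-(Ct)^m-Ce^{-cn}$, every eigenvector $v$ of $A$ satisfies
\[
\|v_I\|\ge\sqrt t\,(m/n)^{3/2+1/m}\|v\|\qquad\text{whenever }|I|\ge m.
\]
\end{theorem}

If $m\ge\log n$, then $(m/n)^{1/m}\ge1/e$. Hence Theorem \ref{thm:complex} contains Theorem \ref{thm:LO}, with no lower bound on $t$. For $m\le\log^2n$ it gives \cite[Theorem 2.2]{LO} without the loss of a factor $\log^2n$.

\subsection{Results for eigenvectors of real matrices}

The same proof gives the next statement, which contains \cite[Theorems 2.4 and 2.5]{LO}.

\begin{theorem}\label{thm:real}
Let $A$ be an $n\times n$ matrix with independent admissible real entries, $1\le m\le cn$, and $t>0$. With probability at least $1-(Ct)^m-Ce^{-cn}$, every eigenvector $v\in\R^n$ of $A$ satisfies
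\[
\|v_I\|\ge t\,(m/n)^{2+1/m}\|v\|\qquad\text{whenever }|I|\ge m.
\]
\end{theorem}

\subsection{Normal vectors to random hyperplanes}

We also recover \cite[Theorems 2.7 and 2.8]{LO}, the second without its factor $\log n$. The limit law \cite[Theorem 2.6]{LO} is a separate matter and is not treated here.

\begin{theorem}\label{thm:normal}
Let $A$ be an $(n-1)\times n$ genuinely complex matrix, $1\le m\le cn$, and $t>0$. With probability at least $1-(Ct)^m-Ce^{-cn}$, every $v$ with $Av=0$ satisfies
\[
\|v_I\|\ge\sqrt t\,(m/n)^{3/2}\|v\|\qquad\text{whenever }|I|\ge m.
\]
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:outline} recalls the reduction to invertibility and states the singular value bound we need. Section \ref{sec:lsv} proves that bound, and Section \ref{sec:proofs} deduces the three theorems above.

\subsection{Notation}

Let $\F$ be $\R$ or $\C$, and put $\beta=\dim_\R\F$. A reader interested only in Theorem \ref{thm:LO} may take $\beta=2$ throughout. A matrix is \emph{admissible over $\F$} if it is genuinely complex ($\F=\C$) or has independent admissible entries ($\F=\R$). Subspaces of $\F^N$ are $\F$-linear. We identify $\F^N$ with $\R^{\beta N}$ and write $x\cdot y=\operatorname{Re}(x^*y)$.

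The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\smin(A)=\min_{\|x\|=1}\|Ax\|$, and $[n]=\{1,\dots,n\}$. The $j$th column of $A$ is $A_j$, and $A_J$ is the submatrix with columns in $J$. The orthogonal projection onto $E$ is $P_E$. The constants $C,c$ may change from line to line.

\section{Outline of the argument}\label{sec:outline}

\subsection{Reduction of delocalization to invertibility}

The following observation is the basis of \cite[Proposition 4.1]{RVgaps} and \cite[Section 3]{LO}.

\begin{proposition}\label{prop:reduction}
Let $H$ be a matrix with $n$ columns and $\|H\|\le2M\sqrt n$, and let $0<\delta\le1/2$. If a unit vector $v$ satisfies $\|Hv\|\le\delta M\sqrt n$ and $\|v_I\|\le\delta$, then $\smin(H_{I^c})\le6\delta M\sqrt n$.
\end{proposition}

\begin{proof}
We have $\|H_{I^c}v_{I^c}\|\le\|Hv\|+\|H\|\|v_I\|\le3\delta M\sqrt n$ and $\|v_{I^c}\|\ge1/2$.
\end{proof}

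\subsection{Least singular value of rectangular matrices}

\begin{theorem}\label{thm:lsv}
Let $A$ be an $N\times n$ matrix, admissible over $\F$, with $d:=N-n+1\ge1$. Let $D$ be a deterministic $N\times n$ matrix over $\F$ with $\|D\|\le M\sqrt N$. Then for all $\eps>0$,
\[
\P\Big(\smin(A+D)\le\frac{\eps d}{\sqrt N}\Big)\le(C\eps)^{\beta d}+Ce^{-cN},
\]
where $C,c>0$ depend only on $B$ and $M$.
\end{theorem}

\begin{remark}
Note that $\sqrt N-\sqrt{n-1}\le d/\sqrt N$. For $\F=\C$, the main term above improves both the term $(C\eps)^{2d-1}$ of \cite[Theorem 3.4]{LO} and the term of order $(C\sqrt d\,\eps)^{2d}$ of \cite[Theorem 3.5]{LO}. This is why small $m$ needs no separate treatment. For $\F=\R$ and $D=0$, the bound is known from \cite{RVrect,DF}.
\end{remark}

To prove the theorem, we select $O(d)$ columns and project onto the orthogonal complement of the others. What remains is a matrix of size $O(d)$, for which a net argument costs only $C^d$. Proposition \ref{prop:structure} shows that the projected columns are well spread out, and Proposition \ref{prop:blocks} carries out the net argument.

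\section{Proof of Theorem \ref{thm:lsv}}\label{sec:lsv}

Write $H=A+D$. We may assume that $N$ is large. Until the last paragraph of this section we also assume $d\le c_0N$, where $c_0\le1/10$ is a small constant chosen in Section \ref{sec:completion}. All constants depend only on $B$ and $M$, and those introduced before $c_0$ is chosen do not depend on it.

\subsection{Preliminaries}

\subsubsection{Nets and norms}
For any norm on $\F^k$ and $0<r\le1$, every subset of the unit ball contains an $r$-net of itself with at most $(3/r)^{\beta k}$ points. To see this, take a maximal $r$-separated subset and compare volumes.

If $P$ is a deterministic orthogonal projection of rank $p$ and $J\subset[n]$, then
\begin{equation}\label{eq:norm}
\E\exp\big(c\|PA_J\|^2\big)\le C^{p+|J|}.
\end{equation}
Indeed, $\|PA_J\|\le2\max|y^*A_Jx|$, where $x$ and $y$ run over $\frac14$-nets of the unit spheres of $\F^J$ and of the range of $P$. The real and imaginary parts of $y^*A_Jx$ are combinations of independent admissible variables with coefficient vectors of norm at most one. Hence $\E\exp(4c|y^*A_Jx|^2)\le2$ for small $c$ \cite[Proposition 2.6.1]{V}, and we sum over the nets. In particular, there is a constant $K$ with $\P(\|H\|>K\sqrt N)\le e^{-N}$.

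\subsubsection{Characteristic functions}
Let $Y$ be a random vector in a real Euclidean space and $g$ an independent standard Gaussian vector in that space. Then
\begin{equation}\label{eq:gauss}
\E e^{-\|Y\|^2/2}=\E e^{\ii g\cdot Y}\le\E_g\big|\E_Ye^{\ii g\cdot Y}\big|.
\end{equation}

For an admissible variable $\xi$ with an independent copy $\tilde\xi$, put
\[
h_\xi(s)=1-|\E e^{\ii s\xi}|^2=\E\big[1-\cos s(\xi-\tilde\xi)\big]=\tfrac12\E\big|e^{\ii s(\xi-\tilde\xi)}-1\big|^2.
\]
The first expression gives $|\E e^{\ii s\xi}|\le e^{-h_\xi(s)/2}$. The second, with $1-\cos x\ge x^2/2-x^4/24$, gives a constant $\sigma>0$ such that
\begin{equation}\label{eq:quadratic}
h_\xi(s)\ge s^2/2\qquad\text{for }|s|\le\sigma.
\end{equation}
The third, with the triangle inequality, gives $h_\xi(s-s')\le2h_\xi(s)+2h_\xi(s')$.

Let $\xi_{j,1},\dots,\xi_{j,\beta N}$ be the real coordinates of the column $A_j$. For $\theta\in\F^N$ with real coordinates $\theta_{(1)},\dots,\theta_{(\beta N)}$, define
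\begin{equation}\label{eq:psi}
\psi_j(\theta)=\sum_{l=1}^{\beta N}h_{\xi_{j,l}}(\theta_{(l)}),\qquad\text{so that}\qquad\big|\E e^{\ii\theta\cdot A_j}\big|\le e^{-\psi_j(\theta)/2}.
\end{equation}
The functions $\psi_j$ are continuous and deterministic. The next lemma is all the arithmetic we need.

\begin{lemma}[Cubes]\label{lem:cube}
If $\theta,\theta'$ lie in the same axis-parallel cube of side $\sigma$ in $\R^{\beta N}$, then for every $j$,
\[
\|\theta-\theta'\|^2\le4\psi_j(\theta)+4\psi_j(\theta').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:quadratic}, $\|\theta-\theta'\|^2\le2\psi_j(\theta-\theta')$. Now apply $h_\xi(s-s')\le2h_\xi(s)+2h_\xi(s')$ in each coordinate.
\end{proof}

\subsection{Almost sparse vectors}

\begin{lemma}\label{lem:sparse}
There is a constant $\rho\in(0,1/4]$ with the following property. Let $G=H$, or $G=(H_{J^c})^*$ for a fixed set $J$ with $|J|\le4d$. With probability at least $1-Ce^{-cN}$, we have $\|G\|\le K\sqrt N$, and every unit vector $x$ with $\|Gx\|\le\rho\sqrt N$ satisfies
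\[
\|x_{S^c}\|\ge\rho\qquad\text{whenever }|S|\le\rho N.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $y$. By \eqref{eq:quadratic}, each coordinate $Y$ of $Gy$ satisfies $|\E e^{\ii\omega\cdot Y}|\le e^{-|\omega|^2/4}$ for $\omega\in\F$ with $|\omega|\le\sigma$. So \eqref{eq:gauss} gives $\E e^{-|Y|^2/2}\le e^{-4a}$ for a constant $a>0$. There are at least $N/2$ coordinates, and they are independent. By Markov's inequality,
\begin{equation}\label{eq:crude}
\P\big(\|Gy\|\le\sqrt{2aN}\,\|y\|\big)\le e^{aN}e^{-2aN}=e^{-aN}.
\end{equation}
By homogeneity this holds for every fixed $y\ne0$.

Let $\NN$ be the union, over $|S|\le\rho N$, of $\rho$-nets of the unit balls of the coordinate subspaces $\F^S$. Choose $\rho$ so small that
\[
|\NN|\le(e/\rho)^{\rho N}(3/\rho)^{2\rho N}\le e^{aN/2}\qquad\text{and}\qquad(1+2K)\rho\le\sqrt{a/2}.
\]
Suppose that $\|G\|\le K\sqrt N$ and that $x$ violates the conclusion. Some $y\in\NN$ has $\|x-y\|\le2\rho$. Then $\|y\|\ge1/2$ and $\|Gy\|\le(1+2K)\rho\sqrt N\le\sqrt{2aN}\|y\|$. By \eqref{eq:crude}, such a $y$ exists with probability at most $e^{-aN/2}$.
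\end{proof}

\subsection{Small ball probability}

Let $\alpha\in(0,1)$ be a constant to be chosen in Proposition \ref{prop:structure}. Until then, no other constant depends on it. Set
\[
\gamma=\rho^2/4,\qquad\tau_0=e^{\alpha N/(40d)}.
\]
The choice of $\tau_0$ ensures that
\begin{equation}\label{eq:tau}
\tau_0^{\beta p}\le e^{\alpha N/4}\qquad\text{for }p\le5d.
\end{equation}

\begin{definition}
A nonzero vector $\theta\in\F^N$ is \emph{resonant} if
\[
\psi_j(\theta)\le\min(\gamma\|\theta\|^2,\alpha N)\qquad\text{for some }j\in[n].
\]
\end{definition}

\begin{lemma}\label{lem:smallball}
Let $0<\tau\le\tau_0$. Let $E\subset\F^N$ be a fixed subspace of dimension $1\le p\le5d$ that has no resonant vector of norm less than $\tau\sqrt{\alpha N}$. For every unit vector $z\in\F^n$ and every $w\in\F^N$,
\[
\E\exp\Big(-\frac{\tau^2}{2}\|P_E(Az+w)\|^2\Big)\le\Big(\frac{C_1}{\tau}\Big)^{\beta p},\qquad C_1:=\frac3{\sqrt\gamma}.
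\]
\end{lemma}

\begin{proof}
Let $\theta\in E$ with $\|\theta\|<\tau\sqrt{\alpha N}$. None of the vectors $\bar z_j\theta\in E$ is resonant, so $\psi_j(\bar z_j\theta)\ge|z_j|^2\min(\gamma\|\theta\|^2,\alpha N)$. Since $\theta\cdot Az=\sum_j(\bar z_j\theta)\cdot A_j$, independence and \eqref{eq:psi} give
\[
\big|\E e^{\ii\theta\cdot P_E(Az+w)}\big|\le e^{-\gamma\|\theta\|^2/2}+e^{-\alpha N/2}.
\]
Apply \eqref{eq:gauss} in $E$, and use this bound with $\theta=\tau g$ when $\|g\|^2<\alpha N$. As $\E e^{\|g\|^2/4}=2^{\beta p/2}$, the expectation in the lemma is at most
\[
(1+\gamma\tau^2)^{-\beta p/2}+e^{-\alpha N/2}+2^{\beta p/2}e^{-\alpha N/4}.
\]
By \eqref{eq:tau} and $\gamma\le1/2$, each of the three terms is at most $(\sqrt\gamma\,\tau)^{-\beta p}$.
\end{proof}

\subsection{Structure of a random subspace}

\begin{proposition}\label{prop:structure}
The constant $\alpha$ can be chosen so that the following holds. Fix $J\subset[n]$ with $1\le|J|\le4d$, and let $G=(H_{J^c})^*$. With probability at least $1-Ce^{-cN}$, the subspace $\ker G$ contains no resonant vector of norm at most $\tau_0\sqrt{\alpha N}$.
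\end{proposition}

\begin{proof}
The matrix $G$ has $N-p$ independent rows, where $p=d+|J|-1\le5d\le N/2$. Let $\EE_0$ be the event of Lemma \ref{lem:sparse} for $G$, and put $u_0=\sigma\sqrt\rho$.

On $\EE_0$, no $\theta\in\ker G$ with $0<\|\theta\|\le u_0\sqrt N$ is resonant. Indeed, the set $S=\{i\in[N]:|\theta_i|>\sigma\}$ has at most $\rho N$ elements. So for every $j$, \eqref{eq:quadratic} gives
\[
\psi_j(\theta)\ge\tfrac12\|\theta_{S^c}\|^2\ge\tfrac12\rho^2\|\theta\|^2>\gamma\|\theta\|^2.
\]
The resonant vectors in $\ker G$ therefore form a closed set. If $\EE_0$ occurs and the conclusion fails, a shortest one belongs to the deterministic set
\[
V=\left\{\theta\text{ resonant}:\ \begin{array}{l}u_0\sqrt N\le\|\theta\|\le\tau_0\sqrt{\alpha N},\\ \text{the line $\F\theta$ has no shorter resonant vector}\end{array}\right\}.
\]
It remains to bound the probability that $\EE_0$ occurs and $\ker G$ meets $V$.

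Fix $\theta\in V$. Apply Lemma \ref{lem:smallball} with $E=\F\theta$, $\tau=\|\theta\|/\sqrt{\alpha N}$, $z$ the $j$th standard basis vector, and $w=D_j$. It gives
\[
\E\exp\Big(-\frac{|H_j^*\theta|^2}{2\alpha N}\Big)\le\Big(\frac{C_1\sqrt{\alpha N}}{\|\theta\|}\Big)^{\beta}.
\]
Multiplying over $j\notin J$ and using Markov's inequality, we get
\begin{equation}\label{eq:single}
\P\big(\|G\theta\|\le K\sqrt{8\alpha}\,N\big)\le e^{4K^2N}\Big(\frac{C_1\sqrt{\alpha N}}{\|\theta\|}\Big)^{\beta(N-p)}.
\end{equation}

Tile $\R^{\beta N}$ by axis-parallel cubes of side $\sigma$. Cover $V$ by the pieces
\[
\big\{\theta\in V\cap Q:\ \psi_j(\theta)\le\alpha N,\ \ u\sqrt N\le\|\theta\|<2u\sqrt N\big\},
\]
where $Q$ is a cube, $j\in[n]$, and $u\in\{u_0,2u_0,4u_0,\dots\}$ is at most $\tau_0$. Choose one point from each nonempty piece. By Lemma \ref{lem:cube}, every piece has diameter at most $\sqrt{8\alpha N}$. So if $\|G\|\le K\sqrt N$ and $\ker G$ meets a piece, the event in \eqref{eq:single} occurs for the chosen point.

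For a given $u\ge u_0$, the relevant cubes lie in the ball of radius $(2u+2\sigma)\sqrt N\le Cu\sqrt N$. Comparing volumes, there are at most $(Cu)^{\beta N}$ of them. The probability we want is thus at most
\[
n\sum_u(Cu)^{\beta N}e^{4K^2N}\Big(\frac{C_1\sqrt\alpha}{u}\Big)^{\beta(N-p)}\le C^N\alpha^{N/4}\sum_uu^{\beta p}.
\]
The last sum is geometric, and by \eqref{eq:tau} it is at most $2\tau_0^{\beta p}\le2e^{N/4}$. Since $C$ does not depend on $\alpha$, we can fix $\alpha$ so that the total is at most $e^{-N}$.
\end{proof}

\subsection{Uniform distance bound for two blocks}

Put $\kappa=\rho^{3/2}/4$. Let $J_1,J_2\subset[n]$ be disjoint nonempty sets of size at most $2d$, with union $J$. Let $\EE_\eps(J_1,J_2)$ be the event that some $x\in\F^n$ satisfies
\[
\|Hx\|\le\eps\sqrt d\,\|x_J\|\qquad\text{and}\qquad\min\big(\|x_{J_1}\|,\|x_{J_2}\|\big)\ge\kappa\|x_J\|>0.
\]

\begin{proposition}\label{prop:blocks}
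If $1/\tau_0\le\eps\le1$, then $\P(\EE_\eps(J_1,J_2))\le(C\eps)^{\beta d}+Ce^{-cN}$.
\end{proposition}

\begin{proof}
Let $k=|J|$ and $p=d+k-1\le5d$. At a cost of $Ce^{-cN}$, condition on a value of $H_{J^c}$ for which Proposition \ref{prop:structure} holds. The kernel of $(H_{J^c})^*$ has dimension at least $p$. Fix a $p$-dimensional subspace $E$ of it, and let $P=P_E$. Since $P$ annihilates the columns outside $J$, on $\EE_\eps(J_1,J_2)$ the unit vector $z=x_J/\|x_J\|$ satisfies
\[
\|PH_Jz\|\le\eps\sqrt d,\qquad\|z_{J_1}\|\ge\kappa,\qquad\|z_{J_2}\|\ge\kappa.
\]
The two blocks play the same role, so it is enough to bound the probability of
\[
\EE'=\EE_\eps(J_1,J_2)\cap\{\|PA_{J_2}\|\le\|PA_{J_1}\|\}.
\]

Condition on $A_{J_1}$ as well, which leaves the law of $A_{J_2}$ unchanged. The following two numbers, and the following norm on $\F^J$, are now deterministic:
\[
L=1+\frac{2\|PA_{J_1}\|}{\sqrt d},\qquad r=\frac\eps L,\qquad\|y\|_*=\max\Big(\|y\|,\frac{\|PD_Jy\|}{L\sqrt d}\Big).
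\]
The norm is chosen to absorb the shift $PD_J$, which may be much larger than $\sqrt d$. On $\EE'$ we have $\|PA_J\|\le(L-1)\sqrt d$. Hence $\|PD_Jz\|\le\|PH_Jz\|+\|PA_Jz\|\le L\sqrt d$, and
\begin{equation}\label{eq:lip}
\|z\|_*=1,\qquad\|PH_Jy\|\le2L\sqrt d\,\|y\|_*\quad\text{for all }y\in\F^J.
\end{equation}

Let $\NN$ be an $r$-net, in the norm $\|\cdot\|_*$, of
\[
T=\{y\in\F^J:\ \|y\|_*\le1,\ \|y_{J_2}\|\ge\kappa/2\},
\]
with $\NN\subset T$ and $|\NN|\le(3/r)^{\beta k}$. Say that $y\in\NN$ is \emph{hit} if $\|PH_Jy\|\le3\eps\sqrt d$. We can write $H_Jy=A_{J_2}y_{J_2}+w$ with $w$ deterministic. Lemma \ref{lem:smallball}, applied in the direction of $y_{J_2}$ with $\tau=\|y_{J_2}\|/\eps\le\tau_0$, shows that $y$ is hit with probability at most
\[
e^{9d/2}\,\E\exp\Big(-\frac{\|PH_Jy\|^2}{2\eps^2}\Big)\le e^{9d/2}\Big(\frac{2C_1\eps}{\kappa}\Big)^{\beta p}\le C^d\eps^{\beta p}.
\]

On $\EE'$, at least $cr^{-\beta}$ points are hit. To see this, choose $cr^{-\beta}$ or more scalars $\omega\in\F$ with $1/2\le|\omega|\le1$, at mutual distances greater than $2r$. The vectors $\omega z$ lie in $T$, and their nearest points in $\NN$ are distinct because $\|z\|_*=1$. By \eqref{eq:lip}, each such point $y$ has $\|PH_Jy\|\le\eps\sqrt d+2L\sqrt d\,r=3\eps\sqrt d$.

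By Markov's inequality and $p-k+1=d$, the conditional probability of $\EE'$ is at most
\[
Cr^\beta(3/r)^{\beta k}\,C^d\eps^{\beta p}\le C^dL^{\beta(k-1)}\eps^{\beta d}\le C^dL^{8d}\eps^{\beta d}.
\]
Finally, average over $A_{J_1}$. Since $L^8\le C\exp(c\|PA_{J_1}\|^2/d)$, the bound \eqref{eq:norm} gives $\E L^{8d}\le C^d$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

Partition $[n]$ into $b=\lfloor n/d\rfloor$ fixed blocks with sizes between $d$ and $2d$. Require $c_0\le\rho/4$, and put $q=\lfloor\rho N/(4d)\rfloor$. Then
\[
q\ge\frac{\rho N}{8d},\qquad2q\le b\le\frac Nd\le\frac{8q}\rho.
\]
Let $1/\tau_0\le\eps\le1$. Suppose that the event of Lemma \ref{lem:sparse} holds for $H$, and that a unit vector $x$ satisfies $\|Hx\|\le\rho\eps d/\sqrt N$.

List the masses $\|x_{J'}\|^2$ of the blocks $J'$ as $\mu_1\ge\dots\ge\mu_b$. The $2q$ heaviest blocks contain at most $\rho N$ indices, so the others have total mass at least $\rho^2$. Therefore
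\[
\frac{\rho^2d}{N}\le\frac{\rho^2}b\le\mu_{2q}\le\mu_q\le\frac1q\le\frac{8d}{\rho N}.
\]
It follows that $x$ witnesses $\EE_\eps(J_1,J_2)$ for any two blocks with ranks between $q$ and $2q$. So at least $q^2/2$ of these events occur, out of at most $b^2/2\le(8/\rho)^2q^2/2$. Markov's inequality and Proposition \ref{prop:blocks} give
\begin{equation}\label{eq:final}
\P\big(\smin(H)\le\rho\eps d/\sqrt N\big)\le(C\eps)^{\beta d}+Ce^{-cN}.
\end{equation}
For $\eps>1$ this is trivial. For $\eps<1/\tau_0$ it follows from the case $\eps=1/\tau_0$, once we fix $c_0$ so small that $(C/\tau_0)^{\beta d}\le C^{2d}e^{-\alpha N/40}\le e^{-\alpha N/80}$. Rescaling $\eps$ proves the theorem for $d\le c_0N$.

The case $d>c_0N$ is not needed for the main results, but it follows at once. Append independent admissible columns to $A$, and zero columns to $D$, until $d$ is reduced to $d'=\lfloor c_0N\rfloor$. This cannot increase $\smin$. If $\eps$ is below a small constant, the case already proved bounds the probability by $2^{-d'}+Ce^{-cN}$. For larger $\eps$ the claim is trivial. \qed

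\section{Proof of main results}\label{sec:proofs}

By the argument for \eqref{eq:norm}, there is $M$ depending only on $B$ such that $\P(\|A\|>M\sqrt n)\le e^{-n}$ in each of the three theorems. We may assume that $n$ is large and $t\le1/4$. It suffices to consider unit vectors $v$ and sets with $|I|=m$.

\begin{proof}[Proof of Theorems \ref{thm:complex} and \ref{thm:real}]
Put $\delta=t^{1/\beta}(m/n)^{1+1/\beta+1/m}\le1/2$. Let $\Lambda$ be a $\delta M\sqrt n$-net of $\{\lambda\in\F:|\lambda|\le M\sqrt n\}$ with at most $(3/\delta)^\beta$ points.

Suppose that $\|A\|\le M\sqrt n$ and that a unit eigenvector $v\in\F^n$ has $\|v_I\|<\delta$. Its eigenvalue lies in $\F$ and is within $\delta M\sqrt n$ of some $\lambda_0\in\Lambda$. By Proposition \ref{prop:reduction},
\[
\smin\big((A-\lambda_0)_{I^c}\big)\le6\delta M\sqrt n.
\]
For fixed $\lambda_0$ and $I$, Theorem \ref{thm:lsv} applies with $N=n$, $d=m+1$ and $\eps=6M\delta n/m$. A union bound shows that the failure probability is at most
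\[
e^{-n}+\Big(\frac3\delta\Big)^\beta\Big(\frac{en}m\Big)^m\bigg[\Big(\frac{C\delta n}m\Big)^{\beta(m+1)}+Ce^{-c_1n}\bigg]
\]
for a constant $c_1>0$. The first term in the bracket contributes at most
\[
C^m\delta^{\beta m}(n/m)^{m+\beta m+\beta}=(Ct)^m.
\]
Since $\delta^{-\beta}\le n^5/t$, the second contributes at most $Ce^{-c_1n/4}$, provided that $t\ge t_0:=e^{-c_1n/2}$ and $m\le cn$ with $c$ small. If $t<t_0$, the failure event is contained in the one for $t_0$, and $(Ct_0)^m\le Ct_0$ is exponentially small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Put $\delta=\sqrt t\,(m/n)^{3/2}$. If $\|A\|\le M\sqrt n$ and a unit vector $v\in\ker A$ has $\|v_I\|<\delta$, then $\smin(A_{I^c})\le6\delta M\sqrt n$ by Proposition \ref{prop:reduction}. Apply Theorem \ref{thm:lsv} with $N=n-1$, $d=m$ and $\eps=6M\delta n/m$. The failure probability is at most
\[
e^{-n}+\Big(\frac{en}m\Big)^m\bigg[\Big(\frac{C\delta n}m\Big)^{2m}+Ce^{-c_1n}\bigg]\le(Ct)^m+Ce^{-cn},
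\]
provided that $m\le cn$ with $c$ small.
\end{proof}

\end{document}
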